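\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,framed}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\def\R{\mathbb R}
\def\Rd{\mathbb R^d}
\def\Rp{\mathbb R_+}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\K{\mathbb K}
\def\sW{\mathscr W}
\def\sM{\mathscr M}
\def\sE{\mathscr E}
\def\sG{\mathscr G}
\def\bk{\mathbf k}
\def\be{\mathbf e}
\def\one{\mathbf 1}
\def\ep{\varepsilon}

\title[Uniqueness in law for BTBM SIEs]
{Brownian-time Brownian motion SIEs on $\Rp\times\Rd$: uniqueness in law below every H\"older exponent and a critical logarithmic modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

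\begin{abstract}
We prove existence and uniqueness in law for the Brownian-time Brownian motion stochastic integral equation (BTBM SIE) driven by space-time white noise on $\Rp\times\Rd$, $d=1,2,3$. The diffusion coefficient is bounded away from zero, and its modulus of continuity satisfies
\[
\int_0^{1/2}\frac{\omega(r)}{r\sqrt{\log(1/r)}}\,dr<\infty .
\]
Allouba proved uniqueness for Lipschitz coefficients. Our condition admits every H\"older exponent, and also $\omega(r)=(\log(1/r))^{-\alpha}$ for $\alpha>1/2$. The proof applies to a wide class of causal kernels. For the stochastic heat equation it goes below the H\"older range recently obtained by Han on the torus, and it covers the whole line. In this class the exponent $1/2$ is critical: for each $\alpha<1/2$ we construct a uniformly elliptic stochastic Volterra equation with two solutions of different laws. Whether continuity alone suffices for the BTBM kernel itself is left open.
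\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{Motivation and the first main theorem}
Let $p_s$ be the transition density of Brownian motion in $\Rd$. Running this motion at the time $|B_t|$, where $B$ is an independent linear Brownian motion, produces the Brownian-time Brownian motion (BTBM), with density
\[
\K_t(x)=2\int_0^\infty p_s(x)\frac{e^{-s^2/2t}}{\sqrt{2\pi t}}\,ds .
\]
Our subject is the BTBM SIE
\begin{equation}\label{sie}
U(t,x)=(\K_t*u_0)(x)+\int_0^t\!\!\int_{\Rd}\K_{t-s}(x-y)\,a(U(s,y))\,\sW(ds\times dy).
\end{equation}
A \emph{solution} consists of a filtered probability space, a space-time white noise $\sW$ for that filtration, and a predictable field $U$. The field must be $L^2(\Omega)$-bounded on every $[0,T]\times\Rd$ and satisfy \eqref{sie} almost surely at each point.

Allouba \cite[Theorem 1.1]{A} showed that, for Lipschitz $a$ and $1\le d\le3$, there is a pathwise unique solution. It has all H\"older exponents below $\frac{4-d}8$ in time and below $\frac{4-d}2\wedge1$ in space. For continuous $a$ of linear growth he constructed limits of lattice approximations \cite[Theorem 1.2]{A}, and he left uniqueness open. The equation is also the mild form of a time-fractional SPDE of order $1/2$. Later work treats other orders and finer path properties \cite{A2,MN,CHN,CH,AX}. We know of no uniqueness theorem for \eqref{sie} that covers H\"older coefficients of some exponent less than one.

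More is known for the stochastic heat equation in $d=1$. Pathwise uniqueness holds for H\"older exponents above $3/4$ \cite{MP} and at $3/4$ \cite{LXY}. Below $3/4$, even uniqueness in law can fail if $a$ vanishes \cite{MMP}. For $a$ bounded away from zero, Han proved uniqueness in law above $3/4$ \cite{H1}, using the generalized couplings of \cite{KS}. He then reached exponents above $2/3$ on the torus \cite{H2}, and very recently every positive exponent on the torus \cite{H3}. This last theorem is the closest earlier result. Its proof uses the heat semigroup and a Gaussian expansion whose length grows as the exponent tends to zero. Equation \eqref{sie} has memory, so it has no such semigroup, and it is posed on an unbounded domain.

Put $\omega(r)=\sup_{|u-u'|\le r}|a(u)-a(u')|$. Our assumption is
\begin{equation}\label{Log}\tag{Log}
\inf|a|>0,\qquad \int_0^{1/2}\frac{\omega(r)}{r\sqrt{\log(1/r)}}\,dr<\infty .
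\end{equation}
The integral is finite for H\"older and Dini moduli, and for $\omega(r)\le C(\log(1/r))^{-\alpha}$ with $\alpha>1/2$. Since $\omega$ is subadditive, \eqref{Log} implies linear growth. The coefficient need not be bounded.

\begin{framed}
\begin{thm}[Well-posedness in law for $1\le d\le3$]\label{main}
Let $u_0$ be bounded and continuous, and assume \eqref{Log}. Then \eqref{sie} has a solution on $\Rp\times\Rd$. Every solution has a continuous version, and all solutions have the same law on $C(\Rp\times\Rd)$.

Moreover, $U$ is $L^q(\Omega)$-bounded on $[0,T]\times\Rd$ for all $q,T<\infty$. The field $U-\K_t*u_0$ is locally H\"older continuous with all exponents below $\frac{4-d}8$ in time and below $\frac{4-d}2\wedge1$ in space. So is $U$ if $u_0\in C_b^2$.
\end{thm}
\end{framed}

The main assertion is uniqueness. Existence and regularity follow by standard arguments.

\subsection{Second main theorem: general kernels and the critical exponent}
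Let $d\ge0$, where $\R^0$ is a point, and let $E=[0,T]\times\Rd$. We write $z=(t,x)$ and $z'=(t',x')$. The norm of $L^2(E)$ is $\|\cdot\|$ and that of $L^q(\Omega)$ is $\|\cdot\|_q$. A \emph{kernel} is a measurable function $K(z,z')$ that vanishes for $t'\ge t$, and $K_z=K(z,\cdot)$. Consider
\begin{equation}\label{gen}
U(z)=f(z)+\int_E K(z,z')\,a(z',U(z'))\,\sW(dz'),
\end{equation}
where $f$ and $a$ are deterministic and measurable. The supremum defining $\omega$ now runs over $z$ as well. We use two conditions.
\begin{itemize}
\item[(K1)] $\bar K:=\sup_z\|K_z\|<\infty$, and $\|K_z-K_{z'}\|\le C|z-z'|^\gamma$ for some $\gamma\in(0,1]$.
\item[(K2)] For all large integers $n$ there are kernels $K^n$ and $R^n$ such that $|K^n|\le|K|$, $K^n(z,z')=0$ for $|x-x'|>n$, and
\[
K_z=K^n_z+\int_EK^n(z,z')R^n_{z'}\,dz',\qquad \sup_z\|R^n_z\|=O(n^{-q})\ \text{ for every }q .
\]
\end{itemize}
Kernels of finite spatial range satisfy (K2) with $R^n=0$. In particular (K2) is automatic for $d=0$.

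\begin{framed}
\begin{thm}[Uniqueness in law for general kernels]\label{general}
Assume {\rm(K1)}, {\rm(K2)} and \eqref{Log}. Then all predictable weak solutions of \eqref{gen} with $\sup_z\|a(z,U(z))\|_q<\infty$ for every $q<\infty$ have the same finite-dimensional distributions.
\end{thm}
\begin{thm}[The exponent $1/2$ is critical]\label{sharp}
Let $0<\alpha<1/2$, $d=0$, $T=1$ and $f=0$. There are a kernel satisfying {\rm(K1)} with $\gamma=1$, and a continuous $a:[0,1]\times\R\to[\frac12,2]$ with $\omega(r)\le C(\log(1/r))^{-\alpha}$ for $r\le\frac12$, such that \eqref{gen} has two solutions with different laws.
\end{thm}
\end{framed}

For diffusions, continuity and ellipticity give uniqueness in law \cite{SV}. Theorem \ref{sharp} shows that this is false for general kernels.

\begin{rem}\label{examples}
Theorem \ref{general} also covers the following scalar, drift-free equations.
\begin{enumerate}
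\item The heat equation on the torus. Use the periodic heat kernel, multiplied by $\one_{[0,1]}(x')$ and by a Lipschitz cutoff in $x$ equal to one on $[0,1]$. This has finite range, so the H\"older assumption of \cite{H3} is weakened to \eqref{Log}.
\item The heat equation on $\R$, which is proposed as a further problem in \cite{H2}. The proof of Lemma \ref{density} gives (K2) when $\K$ and $Q$ are both replaced by $p$.
\item Volterra equations with kernel $(t-t')^{H-1/2}$, $0<H\le\frac12$. Hamaguchi \cite{Ha} requires a H\"older exponent above $1/(2H+1)$.
\end{enumerate}
The papers \cite{H3,Ha} allow drifts, and \cite{Ha} allows systems. We treat neither.
\end{rem}

\subsection{The observation approach}
Choose one of two solutions by a fair coin $\sigma=\pm1$. Observe finitely many linear functionals of its noise, with Gaussian errors, and let $D$ measure how well the observation predicts $\sigma$. Moving backward in time, we replace the true noise by Gaussian noise. The rate of change of $D$ is then controlled by the extra information gained from also observing one value $U(z)$. We charge each observation a log-determinant cost $L$. Under \eqref{Log}, the cost released by the backward motion pays for the extra observations. A maximum principle over all observations gives $D\le L$, up to a small error, and the cost can be made arbitrarily small.

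Several ingredients are classical. Freezing the coefficient goes back to \cite{SV}. Reserving a constant part of the variance, and a backward It\^o interpolation that creates new observation points, both appear in \cite{H3}. The quantity $D$ is the Vincze--Le Cam divergence, $L$ is a weighted Gaussian mutual information, and our formula for the derivative of $D$ is related to de Bruijn's identity (see \cite{GSV}). The penalized supremum is modelled on comparison proofs for viscosity solutions \cite{CIL}. The example in Theorem \ref{sharp} combines the majority amplification of Bramson and Kalikow \cite{BK} with lacunary modulation of the variance, in the spirit of Fabes and Kenig \cite{FK}. A similar square-summability threshold is known for $g$-measures \cite{JO,BHS}.

Section \ref{pfs} begins with the density estimates. It then proves Theorems \ref{general}, \ref{main} and \ref{sharp}, in this order. Section \ref{conc} records what remains open. For stochastic integrals against white noise we refer to \cite{W}.

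\section{Proof of results}\label{pfs}

\subsection{Density estimates}
Part (a) below is essentially in \cite{A}; we include a short proof.

\begin{lem}\label{density}
Let $1\le d\le3$ and $K(z,z')=\K_{t-t'}(x-x')\one_{t'<t}$.
\begin{enumerate}
\item[(a)] We have $\|\K_t\|^2_{L^2(\Rd)}=Ct^{-d/4}$. For $0<\gamma<\frac{4-d}2\wedge1$,
\[
\|K_z-K_{z'}\|\le C\big(|t-t'|^{(4-d)/8}+|x-x'|^\gamma\big).
\]
In particular {\rm(K1)} holds.
\item[(b)] Condition {\rm(K2)} holds.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The Fourier transform of $\K_t$ is $m(\sqrt t\,|\nu|^2)$, where $m(r)=\E e^{-r|B_1|/2}$ satisfies $m(r)+r|m'(r)|\le C/(1+r)$. Plancherel's theorem and scaling give the first identity, and also $\|\partial_t\K_t\|^2_{L^2(\Rd)}\le Ct^{-2-d/4}$. The squared norm of a time increment of length $\delta$ is therefore at most
\[
C\int_0^\infty\min\{s^{-d/4},\delta^2s^{-2-d/4}\}\,ds=C\delta^{1-d/4}.
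\]
That of a space increment is at most
\[
C|x-x'|^{2\gamma}\int_0^Ts^{-(d+2\gamma)/4}ds\int_{\Rd}|\nu|^{2\gamma}m(|\nu|^2)^2d\nu ,
\]
and both integrals are finite.

(b) Let $\chi_n(x)=\chi(x/n)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $|x|\le\frac12$, and $\chi=0$ on $|x|\ge1$. Put
\[
Q_t(x)=\int_0^\infty p_s(x)\frac{s\,e^{-s^2/2t}}{\sqrt{2\pi t^3}}\,ds,\qquad
S_t=\nabla\chi_n\cdot\nabla Q_t+\tfrac12Q_t\Delta\chi_n .
\]
For large $N$ we have $p_s(x)+|\nabla p_s(x)|\le C_N(s^{(N-d)/2}+s^{(N-d-1)/2})|x|^{-N}$. Hence $|S_t(x)|\le C_N(1+t)^Nn^{-N}\one_{|x|\le n}$.

Let $\mu=\sqrt{2\lambda}$ and $G=\int_0^\infty e^{-\mu s}p_s\,ds$. The Laplace transforms in time of $\K$ and $Q$, at $\lambda>0$, are $\sqrt{2/\lambda}\,G$ and $G$. Away from the origin $(\mu-\frac12\Delta)G=0$, so
\[
(\mu-\tfrac12\Delta)\big[(1-\chi_n)G\big]=\nabla\chi_n\cdot\nabla G+\tfrac12G\Delta\chi_n .
\]
The right side is the Laplace transform of $S$. Convolve with $\sqrt{2/\lambda}\,G$ and invert the transform. This gives $(1-\chi_n)\K=\K\star S$, where $\star$ is space-time convolution.

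For large $n$ we have $\|S\|_{L^1(E)}\le\frac12$, so $R=\sum_{i\ge1}S^{\star i}$ satisfies $\|R\|\le2\|S\|=O(n^{-q})$ for every $q$. Finally $(\chi_n\K)\star R=(\K-\K\star S)\star R=\K\star S=(1-\chi_n)\K$. Take for $K^n$ and $R^n$ the convolution kernels of $\chi_n\K$ and $R$.
\end{proof}

\subsection{Observations and their cost}\label{obs}
Until the end of Section \ref{pfgeneral} we assume the hypotheses of Theorem \ref{general}. Multiplying $a$ by a constant and dividing $K$ by it, we may suppose that $a^2\ge2$.

Take two solutions and give each half of the mass on the disjoint union of their probability spaces. The result is a solution $(U,\sW)$ with an $\mathscr F_0$-measurable fair sign $\sigma$ that identifies the component. All auxiliary Gaussian variables below are independent of each other and of this space. Put
\[
v(z)=a(z,U(z))^2,\qquad \sM(\phi)=\int_E\phi(z)\,a(z,U(z))\,\sW(dz).
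\]
Burkholder's inequality gives $\|\sM(\phi)\|_q\le C_q\|\phi\|$.

Fix a large integer $n$. Constants will not depend on $n$, on $z$, or on the observations defined below. We write $\ep_n$ for any bound that is $O(n^{-q})$ for every $q$, with the same uniformity. Let $h$ be a predictable version of $\one_{|x|\le2n^3}\sM(R^n_z)$, and put
\[
\zeta(\phi)=\sM(\phi)+\int_E\phi h,\qquad \sE(t)=8\int_0^t\!\!\int_{\Rd}\E h^2 .
\]
By (K2) and the stochastic Fubini theorem,
\begin{equation}\label{trunc}
\zeta(K^n_z)=\sM(K_z)=U(z)-f(z)\quad\text{for }|x|\le n^3+1,\qquad \sE(T)\le\ep_n .
\end{equation}

\begin{defn}
An \emph{observation at time $t$} is a pair $O=(\Phi,A)$. Here $\Phi\in L^2(E;\R^N)$ vanishes after time $t$, the matrix $A$ is positive definite of size $N$, and $N$ is arbitrary. Its \emph{output} is $Y=\zeta(\Phi)+\mathcal N(0,A)$, and
\[
D(O)=\E\big[\E[\sigma\mid Y]^2\big]\in[0,1].
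\]
Its \emph{backward flow} is $O_s=(\Phi_s,A_s)$, $0\le s\le t$, where
\[
\Phi_s=\Phi\one_{[0,s]\times\Rd},\qquad A_s=A+\int_s^t\!\!\int_{\Rd}\Phi\Phi^{\mathsf T}.
\]
For $z=(s,x)$ we write $\bk=\Phi(z)$ and $\kappa=\kappa(z)=\bk^{\mathsf T}A_s^{-1}\bk$. If $\bk\ne0$, we put $\be=\bk/\sqrt{2\kappa}$.
\end{defn}

Note that $D(O)=0$ exactly when $Y$ has the same law under both solutions. Appending coordinates cannot decrease $D$. By the Cauchy--Schwarz inequality, $A_s-\be\be^{\mathsf T}\ge A_s/2$.

Given a measurable weight with $0<w_*\le w\le C_*$ on $E$, define the \emph{cost}
\[
L(O)=\int_0^\infty\log\frac{\det(A+\Gamma_\theta)}{\det A}\,d\theta,\qquad
\Gamma_\theta=\int_{\{w>\theta\}}\Phi\Phi^{\mathsf T}.
\]

\begin{lem}\label{cost}
Along a backward flow there is a function $\Pi\ge w\kappa$ for which {\rm(a)} and {\rm(b)} hold. Statement {\rm(c)} holds for any observation.
\begin{enumerate}
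\item[(a)] $L(O_s)=\int_0^s\int_{\Rd}\Pi$.
\item[(b)] If $z=(s,x)$ and $\bk\neq0$, then $L(\Phi_s,A_s-\be\be^{\mathsf T})-L(O_s)\le\Pi(z)/\kappa(z)$.
\item[(c)] Suppose $w\le\bar w$ a.e.\ on $\{\psi\ne0\}$. Appending the coordinate $\zeta(\psi)$, with an independent error of variance $\eta^2$, increases $L$ by at most $\bar w\log(1+\|\psi\|^2/\eta^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma_{\theta,s}$ be the matrix $\Gamma_\theta$ of $O_s$, and put $\kappa_\theta=\bk^{\mathsf T}(A_s+\Gamma_{\theta,s})^{-1}\bk\le\kappa$. Then
\[
\frac d{ds}\log\det A_s=-\int\kappa\,dx,\qquad
\frac d{ds}\log\det(A_s+\Gamma_{\theta,s})=-\int\one_{w\le\theta}\,\kappa_\theta\,dx .
\]
So (a) holds with $\Pi=\int_0^\infty(\kappa-\one_{w\le\theta}\kappa_\theta)\,d\theta$. The integrand is nonnegative, equals $\kappa$ for $\theta<w(z)$, and vanishes for $\theta\ge C_*$. In particular $\Pi\ge w\kappa$.

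Subtracting $\be\be^{\mathsf T}$ multiplies $\det A_s$ by $\frac12$, and it multiplies $\det(A_s+\Gamma_{\theta,s})$ by $1-\kappa_\theta/(2\kappa)$. The increase in (b) is therefore
\[
\int_0^\infty\log(2-\kappa_\theta/\kappa)\,d\theta\le\int_0^\infty(1-\kappa_\theta/\kappa)\,d\theta\le\Pi/\kappa .
\]
For (c), Fischer's determinant inequality bounds the increase of the integrand by $\log(1+\eta^{-2}\|\psi\one_{w>\theta}\|^2)$. This vanishes for $\theta\ge\bar w$.
\end{proof}

\subsection{The evolution of the information}
Fix a backward flow and a point $z=(s,x)$ with $\bk\neq0$. Realize the output of $O_s$ as
\[
Y=X+\xi\be,\qquad X=\zeta(\Phi_s)+\mathcal N(0,A_s-\be\be^{\mathsf T}),
\]
where $\xi$ is standard normal. Let $g(y)=\E[\sigma\mid Y=y]$. Inside expectations, $g$ means $g(Y)$, and $\dot g$ means the directional derivative $(\partial_\be g)(Y)$. Also $v=v(z)$ and $h=h(z)$.

\begin{lem}\label{evolution}
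We have
\begin{equation}\label{score}
\dot g=-\E[(\sigma-g)\xi\mid Y],
\end{equation}
so that $\|\dot g\|_q\le2\|\xi\|_q$ for $q\ge1$. Moreover $D(O_s)=\int_0^s\int_{\Rd}\Psi$, where $\Psi=0$ if $\bk=0$, and otherwise
\begin{equation}\label{Psi}
\Psi(z)=2\kappa\,\E\big[(v-1)(\sigma-g)\xi\dot g\big]+2\sqrt{2\kappa}\,\E\big[h(\sigma-g)\dot g\big].
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi_s$ be the density of $\mathcal N(0,A_s)$, and let $Z_s=\zeta(\Phi_s)$. Put $\rho_s(y)=\E\varphi_s(y-Z_s)$ and $\rho^\sigma_s(y)=\E[\sigma\varphi_s(y-Z_s)]$. Then $g=\rho_s^\sigma/\rho_s$ is smooth, $|g|\le1$, and $D(O_s)=\int(\rho_s^\sigma)^2/\rho_s\,dy$. Gaussian integration by parts in $\xi$ gives
\[
\partial_\be\rho_s=-\rho_s\,\E[\xi\mid Y=y],\qquad \partial_\be\rho^\sigma_s=-\rho_s\,\E[\sigma\xi\mid Y=y].
\]
This proves \eqref{score}.

Since $\partial_s\varphi_s=-\frac12\int\partial_\bk^2\varphi_s\,dx$, It\^o's formula shows that $\rho_s(y)$ is absolutely continuous in $s$, with
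\[
\partial_s\rho_s(y)=\int_{\Rd}\E\Big[\tfrac12(v-1)\,\partial_\bk^2\varphi_s(y-Z_s)-h\,\partial_\bk\varphi_s(y-Z_s)\Big]dx .
\]
The same formula holds for $\rho^\sigma_s$ with a factor $\sigma$ in the expectation, because $\sigma$ is $\mathscr F_0$-measurable. For fixed $y$, the function $\rho_s(y)$ is positive and continuous in $s$. Hence
\[
\partial_s\big[(\rho_s^\sigma)^2/\rho_s\big]=2g\,\partial_s\rho_s^\sigma-g^2\partial_s\rho_s .
\]
We may integrate this in $(s,y)$, since $\|\partial_\bk^2\varphi_s\|_{L^1}\le2\kappa$, $\|\partial_\bk\varphi_s\|_{L^1}\le\sqrt\kappa$, and $\kappa\le\Phi^{\mathsf T}A^{-1}\Phi$ is integrable.

Put $F=2\sigma g-g^2$, and let $\E'$ average over the auxiliary Gaussian variables only. Then
\begin{gather*}
\int F(y)\,\partial_\bk^2\varphi_s(y-Z_s)\,dy=2\kappa\,\E'[(\xi^2-1)F(Y)]=2\kappa\,\E'[\xi\,\partial_\be F(Y)],\\
-\int F(y)\,\partial_\bk\varphi_s(y-Z_s)\,dy=\sqrt{2\kappa}\,\E'[\partial_\be F(Y)].
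\end{gather*}
Since $\partial_\be F(Y)=2(\sigma-g)\dot g$ and $D(O_0)=0$, formula \eqref{Psi} follows.
\end{proof}

We next bound $\Psi$ by the information in sharper observations. For an integer $j_0\ge1$, to be fixed below, put
\[
\eta_j=\exp(-2^{j+j_0}),\qquad \ell_j=1+4\log(1+\bar K^2\eta_j^{-2}),\qquad
\Sigma=\sum_{j\ge1}\omega(\eta_{j-1})\sqrt{\ell_j}.
\]
We have $\ell_j\le C2^{j+j_0}$. The integral of $1/(r\sqrt{\log(1/r)})$ over $[\eta_j,\eta_{j-1}]$ is a constant times $2^{(j+j_0)/2}$. Since $\omega$ is nondecreasing, \eqref{Log} gives
\begin{equation}\label{small}
\Sigma\le C\int_0^{\eta_{-1}}\frac{\omega(r)}{r\sqrt{\log(1/r)}}\,dr\longrightarrow0\qquad(j_0\to\infty).
\end{equation}

For $|x|\le n^3$ and $j\ge1$, let $V_j=U(z)+\eta_j\xi_j$, with new standard normal variables $\xi_j$. Let $O^j$ be the observation at time $s$ with output
\[
\big(X,\ V_{j-1}-f(z),\ V_j-f(z)\big),
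\]
the middle coordinate being omitted when $j=1$. By \eqref{trunc}, each new coordinate is $\zeta(K^n_z)$ plus an independent error. Put $\delta_j=D(O^j)-D(O_s)$.

\begin{prop}\label{local}
There are $j_0$, $C_*\ge1$ and $\lambda_j\ge0$, independent of $n$, such that $\sum_j\lambda_j\ell_j\le\frac12$ and the following hold.
\begin{enumerate}
\item[(a)] At every point, $\Psi(z)\le C_*\kappa+8\E h^2$.
\item[(b)] Suppose that $|x|\le n^3$, and that some function $V_0$ of $Y$ satisfies $\|V_0-U(z)\|_q\le C_qn^{-\gamma}$ for every $q$. Then
\[
\Psi(z)\le\kappa\sum_{j\ge1}\lambda_j\delta_j+\ep_n\kappa+8\E h^2 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Put $J=\E[v\dot g^2]$. Then $2\E\dot g^2\le J\le C$. The second term of \eqref{Psi} is at most
\begin{equation}\label{drift}
4\sqrt{\kappa J}\,\|h\|_2\le\tfrac12\kappa J+8\E h^2 .
\end{equation}
The first is at most $C\kappa$ by H\"older's inequality. This proves (a).

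For (b), take $j_0$ so large that $\omega(\eta_0)\le1$, and put $v_j=a(z,V_j)^2$ for $j\ge0$. Subadditivity of $\omega$ gives
\[
|v_j-v|\le3(1+|\xi_j|)^2\omega(\eta_j)\sqrt v\qquad(j\ge1).
\]
Here $\xi_j$ is independent of $(v,\dot g)$. Likewise $|v_0-v|\le3\omega(\eta_0)\sqrt v$ on the event $\{|V_0-U(z)|\le\eta_0\}$. The complement of this event has probability at most $\ep_n$, and $v_0$, $v$ and $\dot g$ have bounded moments of all orders. Hence, with an absolute constant $C_0$,
\begin{equation}\label{vj}
\|(v_j-v)\dot g\|_2\le C_0\,\omega(\eta_j)\sqrt J+\ep_n\one_{j=0}\qquad(j\ge0).
\end{equation}

Insert into the first term of \eqref{Psi} the $L^2$-convergent expansion
\[
v-1=(v_0-1)+\sum_{j\ge1}(v_j-v_{j-1}).
\]
Since $v_0$ is a function of $Y$, we obtain from \eqref{score}, \eqref{vj} and $v-1\ge v/2$ that
\begin{equation}\label{frozen}
\E\big[(v_0-1)(\sigma-g)\xi\dot g\big]=-\E\big[(v_0-1)\dot g^2\big]\le-\tfrac12J+C_0\,\omega(\eta_0)J+\ep_n .
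\end{equation}

For $j\ge1$, let $g_j$ be the conditional expectation of $\sigma$ given the output of $O^j$. The variable $\xi$ is independent of this output and $\sigma$ jointly. So $g_j$ is also the conditional expectation given the output and $\xi$. These determine $Y$, $V_{j-1}$ and $V_j$. Consequently $\E(g_j-g)^2=\delta_j$, and
\[
\E\big[(v_j-v_{j-1})(\sigma-g)\xi\dot g\big]=\E\big[(v_j-v_{j-1})\dot g\cdot(g_j-g)\xi\big].
\]
For a bounded $C^1$ function $F$ with $\E F'(\xi)^2<\infty$, integration by parts gives
\[
\E[\xi^2F^2]=\E F^2+2\E[\xi FF'],\qquad\text{and hence}\qquad\E[\xi^2F^2]\le2\E F^2+4\E F'^2 .
\]
Apply this, conditionally on the output of $O^j$, to $F(\xi)=g_j-g(X+\xi\be)$. We get $\|(g_j-g)\xi\|_2^2\le2\delta_j+2J$. By \eqref{vj} and the Cauchy--Schwarz inequality, the $j$th term is at most
\[
2C_0\,\omega(\eta_{j-1})\sqrt J\sqrt{2\delta_j+2J}+\ep_n\one_{j=1}.
\]
Also $\sqrt J\sqrt{2\delta_j+2J}\le2\sqrt{\ell_j}\,J+\delta_j/\sqrt{\ell_j}$, because $\ell_j\ge1$. Summing and adding \eqref{frozen}, we find an absolute constant $C_1$ with
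\[
\E\big[(v-1)(\sigma-g)\xi\dot g\big]\le\big(C_1\Sigma-\tfrac12\big)J+C_1\sum_{j\ge1}\frac{\omega(\eta_{j-1})}{\sqrt{\ell_j}}\,\delta_j+\ep_n .
\]
By \eqref{small} we may fix $j_0$ with $C_1\Sigma\le\frac14$. Put $\lambda_j=2C_1\omega(\eta_{j-1})/\sqrt{\ell_j}$. Multiplying by $2\kappa$ and adding \eqref{drift} proves (b).
\end{proof}

\subsection{Proof of the second main theorem}\label{pfgeneral}

\begin{proof}[Proof of Theorem \ref{general}]
\emph{Step 1: the weight and the grid.}
Put $\tau=T/n$. For $i\tau<t\le(i+1)\tau$, $0\le i<n$, let $r(t)=(n-i)n^2$, and let $r(0)=n^3$. Define
\begin{gather*}
\sG=\{z:|x|\le r(t)\},\qquad w_*=n^{-4d-2},\\
w(z)=\max\big\{w_*,\ C_*2^{-(r(t)-|x|)_+/n}\big\}.
\end{gather*}
The \emph{grid points} are the points $(i\tau,x')$ with $0\le i<n$, $x'\in n^{-1}\mathbb Z^d$ and $|x'|\le(n-i)n^2+1$. There are at most $Cn^{4d+1}$ of them. For large $n$:
\begin{enumerate}
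\item[(i)] $w=C_*$ outside $\sG$.
\item[(ii)] $w\le2w(z)$ on $\{K^n_z\ne0\}$.
\item[(iii)] $w=w_*$ on $\{K^n_z\ne0\}$ if $z$ is a grid point, or belongs to a finite set fixed independently of $n$.
\end{enumerate}
Property (ii) holds because $w$ is nondecreasing in time and $\log_2w$ is $n^{-1}$-Lipschitz in space. In (iii), we have $r(t')-|x'|\ge n^2/2$ on the set in question.

Call an observation at time $t$ \emph{admissible} if, for each grid point $z'$ with $t'<t$, it has a coordinate $i$ with $\Phi_i=K^n_{z'}$ and $A_{ii}\le n^{-2}$. If $O$ is admissible at time $t$, then $O_s$ and the observations $O^j$ built from it are admissible at time $s$.

Let $O$ be admissible and let $z=(s,x)\in\sG$, with $0<s\le t$. There is a grid point $z'$ with $t'<s$ and $|z-z'|\le C/n$. Let $Y_i$ be the corresponding coordinate of the output of $O_s$, and put $V_0=f(z)+Y_i$. By \eqref{trunc},
\[
V_0-U(z)=\sM(K_{z'}-K_z)+\text{a centered Gaussian of variance at most }n^{-2}.
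\]
So (K1) shows that Proposition \ref{local}(b) applies at $z$. Take $n$ so large that the bound $\ep_n$ in that proposition is at most $w_*/2$.

\emph{Step 2: the maximum principle.}
Let
\[
M=\sup\big\{D(O)-L(O)-\sE(t):\ 0\le t\le T,\ O\text{ admissible at time }t\big\}\le1 .
\]
We claim that $M\le0$. Suppose that $M>0$. Fix an admissible $O$ at time $t$, and put $\Theta(s)=D(O_s)-L(O_s)-\sE(s)$. Then $\Theta(0)=0$ and $\Theta\le M$.

Let $z=(s,x)\in\sG$ with $\bk\ne0$. By Lemma \ref{cost}(b), (c) and property (ii),
\[
L(O^j)-L(O_s)\le\frac\Pi\kappa+4w(z)\log(1+\bar K^2\eta_j^{-2})\le\ell_j\frac\Pi\kappa .
\]
Since $O^j$ is admissible, the definition of $M$ gives
\[
\delta_j\le M-\Theta(s)+\ell_j\,\Pi/\kappa .
\]
We have $\sum\lambda_j\le\sum\lambda_j\ell_j\le\frac12$ and $\ep_n\kappa\le\Pi/2$. Proposition \ref{local}(b) therefore yields
\begin{equation}\label{key}
\Psi(z)\le\kappa\,(M-\Theta(s))+\Pi(z)+8\E h(z)^2 .
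\end{equation}
Outside $\sG$ we have $C_*\kappa=w\kappa\le\Pi$, so \eqref{key} follows from Proposition \ref{local}(a). It is trivial where $\bk=0$.

Integrating \eqref{key} in $x$ gives $\Theta'\le(M-\Theta)\int\kappa\,dx$ for almost every $s$. Also $w_*\int_0^t\int\kappa\le L(O)$ by Lemma \ref{cost}(a). Hence
\[
M-\Theta(t)\ge M\exp\big(-L(O)/w_*\big).
\]
If $\Theta(t)>0$, then $L(O)<1$, and so $\Theta(t)\le M(1-e^{-1/w_*})$. Taking the supremum contradicts $M>0$. This proves the claim.

\emph{Step 3: conclusion.}
Fix $z_1,\dots,z_m\in E$, and put
\[
Y^0=\big(U(z_i)-f(z_i)\big)_{i\le m}+\mathcal N(0,I).
\]
For large $n$ this is the output of an observation, by \eqref{trunc}. Append all grid coordinates, with independent errors of variance $n^{-2}$. The resulting observation $O$ is admissible at time $T$. By Lemma \ref{cost}(c) and property (iii),
\[
L(O)\le Cw_*\big(m+n^{4d+1}\log n\big).
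\]
Step 2 now gives
\[
\E\big[\E[\sigma\mid Y^0]^2\big]\le D(O)\le L(O)+\sE(T)\longrightarrow0\qquad(n\to\infty).
\]
The left side does not depend on $n$. Thus $Y^0$ has the same law under both solutions. A Gaussian characteristic function has no zeros, so $(U(z_i))_{i\le m}$ also has the same law under both.
\end{proof}

\subsection{Completing the proof of the first main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Put $f(t,x)=(\K_t*u_0)(x)$, with $f(0,\cdot)=u_0$. This function is bounded and continuous.

\emph{Moments and regularity.}
Let $U$ be any solution. Write $a(U)=a_0+a_1U$, where $a_0=a(U)/(1+|U|)$ and $a_1=a_0\operatorname{sgn}U$ are bounded and predictable. Then $U$ is a fixed point of the affine map
\[
V\mapsto f+\int K\,(a_0+a_1V)\,d\sW .
\]
By Burkholder's inequality and Lemma \ref{density}(a), this map is a contraction for the norm $\sup_{z\in E}e^{-\lambda t}\|V(z)\|_q$, for each $q\ge2$ and large $\lambda$. Its fixed point for $q=2$ is unique, so $U$ is bounded in every $L^q(\Omega)$. The bound depends only on $q$, $T$, $d$, $\sup|u_0|$ and the linear growth constant of $a$.

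Burkholder's inequality now bounds the $L^q$ increments of $U-f$ by $C_q\|K_z-K_{z'}\|$. Lemma \ref{density}(a) and Kolmogorov's criterion give the stated regularity. If $u_0\in C_b^2$, then $f$ is Lipschitz in space and $\frac12$-H\"older in time, so $U$ has the same regularity.

\emph{Uniqueness.}
By these moment bounds and Lemma \ref{density}, Theorem \ref{general} applies for every $T$.

\emph{Existence.}
Mollify $a$ to obtain Lipschitz functions $a^{(n)}$ that converge to $a$ uniformly and have modulus at most $\omega$. The same contraction argument gives solutions $U_n$ with coefficients $a^{(n)}$. The preceding estimates are uniform in $n$. If $W$ is the Brownian sheet of $\sW$, the pairs $(U_n,W)$ are therefore tight in $C(\Rp\times\Rd)^2$. Let $(U,W)$ be a subsequential limit in law. The increments of $W$ after any time are independent of the past of the pair, so $W$ defines a white noise for the filtration of the pair.

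Fix $z$. Approximate $K_z$ in $L^2$ by a finite sum $\sum_i\phi_i\one_{I_i}$ over disjoint rectangles in $[0,t]\times\Rd$, with lower corners $z_i$. Then subdivide the rectangles. The fields $a^{(n)}(U_n)$ are $L^2(\Omega)$-bounded and locally $L^2(\Omega)$-equicontinuous. Hence
\[
\Big\|U_n(z)-f(z)-\sum_i\phi_i\,a^{(n)}(U_n(z_i))\,\sW(I_i)\Big\|_2
\]
can be made arbitrarily small, uniformly in $n$. By Fatou's lemma, the same bound holds with $U$ and $a$ in place of $U_n$ and $a^{(n)}$. The corresponding sums converge to the stochastic integral in \eqref{sie}. So $U$ is a solution.
\end{proof}

\subsection{Nonuniqueness below the critical exponent}
This subsection uses its own notation. Fix $\alpha<\beta<\frac12$. Let $\ell$ be a large integer and put $\ep=\ell^{-\beta}$, so that $\ep\sqrt\ell\to\infty$ as $\ell\to\infty$. We shall store a sign $\sigma$ in variance perturbations of size $\ep$, and then recover it from a single linear functional.

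We build a sequence of random variables called \emph{nodes}. To \emph{add a node with control $\psi$}, where $|\psi|\le1$, is to append a variable $\xi$ that, given the earlier nodes, is centered Gaussian with variance $1-2\log(1+\ep\psi)$. Thus
\begin{equation}\label{char}
\E[e^{i\xi}\mid\text{earlier nodes}]=e^{-1/2}(1+\ep\psi).
\end{equation}
Each control will be either an input $\sigma\in[-1,1]$ or a function of one linear combination of earlier nodes.

Let $S$ be a linear combination of existing nodes, and let $0<\rho\le1$. The procedure $\mathscr A_k(S,\rho)$ is defined by induction on $k\ge1$. Put $S_0=S$ and $\rho_j=\rho\,\ell^{-2j}$. For $j=1,\dots,\ell$, perform the following step. First add a node $\gamma_j$ with control $0$, and put
\[
S_j'=S_{j-1}+\ell\rho_j\gamma_j,\qquad\theta_j=S_j'/\rho_j .
\]
Then proceed according to $k$.
\begin{itemize}
\item If $k=1$, add $\xi_j$ with control $\cos\theta_j$ and $\xi_j'$ with control $\sigma$. Put $S_j=S_j'+\rho_j(\xi_j+\xi_j')$.
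\item If $k>1$, run $\mathscr A_{k-1}(S_j',\rho_j)$ and call its output $(S_j^*,H_j)$. Add $\xi_j$ with control $\tanh(H_j(S_j^*))\cos(S_j^*/\rho_j)$. Put $S_j=S_j'+\rho_j\xi_j$.
\end{itemize}
The output of $\mathscr A_k(S,\rho)$ is the pair consisting of $S^*=S_\ell$ and the deterministic function
\[
H(u)=\ell^{-1/2}\sum_{j=1}^\ell\big(\cos(u/\rho_j)-c_k\big),\qquad c_1=\frac{\ep}{2e},\quad c_k=0\ \ (k>1).
\]

\begin{lem}\label{amplify}
There is $k=k(\beta)$ such that, for large $\ell$ and $\sigma=\pm1$, the output of $\mathscr A_k$ satisfies
\[
\P\big(\sigma H(S^*)<1\big)\le C\big(\ell^{-1/2}+\ell^{2\beta-1}\big),
\]
conditionally on all nodes present before the procedure starts.
\end{lem}

\begin{proof}
All estimates are conditional on those nodes and uniform in $S$ and $\rho$. Constants may depend on $k$ and $\beta$. Put $\mu_k=\min\{1,\ep(\ep\sqrt\ell)^k\}$, so that $\mu_k\ge\mu_0=\ep$. We show by induction on $k\ge1$ that
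\begin{equation}\label{bias}
\sigma\,\E\tanh H(S^*)\ge c\,\mu_k\qquad\text{for large }\ell,\text{ with }c>0 .
\end{equation}
Since the scales decrease geometrically,
\begin{equation}\label{tail}
\E|S^*-S_j|\le C\rho_j/\ell\qquad(0\le j\le\ell).
\end{equation}

Let $Z_j=\cos(S_j/\rho_j)-c_k$, and let $\E_j$ condition on the nodes that precede step $j$. Under this conditioning $\theta_j$ is Gaussian with variance $\ell^2$. So $\E_j\cos\theta_j$ and $\E_j\cos2\theta_j$ are $O(e^{-\ell^2/2})$. For $k=1$, formula \eqref{char} gives
\[
\E_jZ_j=e^{-1}(1+\ep\sigma)\,\E_j\big[\cos\theta_j\,(1+\ep\cos\theta_j)\big]-c_1=\frac{\sigma\ep^2}{2e}+O(e^{-\ell^2/2}).
\]
For $k>1$, use \eqref{char} and apply \eqref{tail} to the inner procedure. This gives
\[
\E_jZ_j=e^{-1/2}\ep\,\E_j\big[\cos^2\theta_j\,\tanh H_j(S_j^*)\big]+O(\ep/\ell).
\]
Apply the induction hypothesis after conditioning also on $\gamma_j$. In both cases we obtain
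\[
c\,\ep\mu_{k-1}\le\sigma\,\E_jZ_j\le C\ep,\qquad \E_jZ_j^2=\tfrac12+O(\ep).
\]
The second formula follows from $2\cos^2u=1+\cos2u$, because the variances of the nodes are $1+O(\ep)$.

Put $\tilde H=\sigma\ell^{-1/2}\sum_j(Z_j-\E_jZ_j)$. By \eqref{tail},
\begin{equation}\label{shift}
\sigma H(S^*)\ge\tilde H+c\,\ep\sqrt\ell\,\mu_{k-1}-R,\qquad R\ge0,\quad\E R\le C\ell^{-1/2}.
\end{equation}
Replace the martingale increments of $\tilde H$, from last to first, by independent centered Gaussians of variance $1/(2\ell)$. By Taylor's formula, each replacement changes $\E\tanh(\tilde H+y)$ by $O(\ep/\ell+\ell^{-3/2})$, uniformly in $y$. Also $\E\tanh(\mathcal N(0,\frac12)+y)\ge c\min\{1,y\}$ for $y\ge0$. Since $\tanh$ is odd, increasing and Lipschitz,
\[
\sigma\,\E\tanh H(S^*)\ge c\min\{1,\ep\sqrt\ell\,\mu_{k-1}\}-C\ep=c\,\mu_k-C\ep .
\]
As $\mu_k/\ep\to\infty$, this proves \eqref{bias}.

Finally choose $k$ with $(k-1)(\frac12-\beta)\ge\beta$. Then $\mu_{k-1}=1$. The lemma follows from \eqref{shift}, the bound $\E\tilde H^2\le C$, and the Chebyshev and Markov inequalities.
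\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $k$ as in Lemma \ref{amplify}. For $n\ge n_0$, let \emph{generation $n$} be the procedure $\mathscr A_k(0,1)$ with $\ell=2^n$ and input $\sigma_{n+1}$. Define $\sigma_n$ by truncating its $H(S^*)$ to $[-1,1]$. Generations with larger $n$ come first.

Index all nodes by $i$. The prescription is that, given the earlier nodes, $\xi_i$ has law $\mathcal N(0,b_i(\Lambda_i))$. Here $\Lambda_i=\sum_jc_{ij}\xi_j$ is a combination of earlier nodes, and $b_i$ is deterministic. Generation $n$ has at most $C\ell^k$ nodes. For each of them, $\Lambda_i$ has at most $C\ell^k$ terms, $|c_{ij}|\le1$, and
\begin{equation}\label{bi}
|b_i-1|\le C\ell^{-\beta},\qquad \operatorname{Lip}(b_i)\le e^{C\ell\log\ell}.
\end{equation}
The last bound holds because the smallest scale used in a generation is $\ell^{-2k\ell}$.

Two different laws satisfy this prescription. Indeed, start generation $N$ with input $\pm1$, and set all earlier nodes to zero. The errors in Lemma \ref{amplify} are summable over $\ell=2^n$. So, for large $n_0$, we have $\P(\sigma_{n_0+1}=\pm1)\ge\frac34$ for every $N>n_0$. These laws are tight in the product topology. Let $N\to\infty$ along a subsequence. The prescription passes to the limit, since each $b_i(\Lambda_i)$ is a bounded continuous function of finitely many nodes. The events $\{\sigma_{n_0+1}=\pm1\}$ are closed, so the two limits $\P^\pm$ satisfy $\P^\pm(\sigma_{n_0+1}=\pm1)\ge\frac34$.

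It remains to embed the nodes in continuous time. Assign to those of generation $n$, in order, disjoint closed intervals $I_i\subset(2^{-n},2^{-n+1})$ whose gaps are at least $c\,\ell^{-k-1}$. With $\delta=\ell^{-2k-1}$, define for $t\in I_i$
\[
K_t=\delta\sum_jc_{ij}|I_j|^{-1/2}\one_{I_j},\qquad a(t,u)=\sqrt{b_i(u/\delta)},\qquad U(t)=\delta\Lambda_i .
\]
Interpolate all three linearly across the gaps, and keep them constant after the last interval. Put $K_0=0$, $a(0,\cdot)=1$ and $U(0)=0$.

The kernel is causal. Since $\|K_t\|\le C\ell^{-k-1}$ on $I_i$, it satisfies (K1) with $\gamma=1$. By \eqref{bi}, the function $a$ is continuous and takes values in $[\frac12,2]$ if $n_0$ is large. On the intervals of generation $n$, its modulus in $u$ is at most
\[
C\min\{\ell^{-\beta},\ re^{C'\ell\log\ell}\}.
\]
If $\log(1/r)\le2C'\ell\log\ell$, the first entry is at most $C(\log(1/r))^{-\alpha}$. Otherwise the second entry is at most $\sqrt r$. So $\omega$ has the required bound.

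Under either of $\P^\pm$, the variable $\xi_i/\sqrt{b_i(\Lambda_i)}$ is standard normal and independent of the earlier nodes. Add independent Brownian bridges on the intervals $I_i$, and independent Brownian increments elsewhere. We obtain a Brownian motion $B$ whose increment over $I_i$ is $|I_i|^{1/2}\xi_i/\sqrt{b_i(\Lambda_i)}$. It is a Brownian motion for the filtration generated by $B$ and the nodes whose intervals have ended, and $U$ is predictable for this filtration. Since $\int_{I_i}a(t,U(t))\,dB_t=|I_i|^{1/2}\xi_i$, the process $U$ solves \eqref{gen}.

Finally, on the interval of a node of generation $n_0$ with control $\sigma_{n_0+1}$, the value of $U$ determines $\sigma_{n_0+1}$. The two laws of $U$ are therefore different.
\end{proof}

\section{Conclusions}\label{conc}
For coefficients bounded away from zero, the BTBM SIE is well posed in law under a logarithmic modulus of continuity, in each of the dimensions $d=1,2,3$. Its solution keeps the regularity known from the Lipschitz case. Table \ref{tabl} compares our condition with the earlier ones known to us.

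\begin{table}[h]
\begin{tabular}{|l|l|c|}\hline
Equation & Earlier condition on $a$ & Here\\ \hline
BTBM SIE, $d=1,2,3$ & Lipschitz \cite{A} & \eqref{Log}\\
Heat equation on the torus & H\"older, any exponent \cite{H3} & \eqref{Log}\\
Heat equation on $\R$ & H\"older, exponent $\ge3/4$ \cite{MP,LXY} & \eqref{Log}\\
Volterra, kernel $t^{H-1/2}$ & H\"older, exponent $>1/(2H+1)$ \cite{Ha} & \eqref{Log}\\ \hline
\end{tabular}
\smallskip
\caption{Uniqueness in law for scalar, drift-free equations with $\inf|a|>0$.}\label{tabl}
\end{table}

For moduli $(\log(1/r))^{-\alpha}$ and general kernels, Theorems \ref{general} and \ref{sharp} settle every $\alpha\ne\frac12$. We have not proved uniqueness for the BTBM SIE under continuity and ellipticity alone. The kernel in Theorem \ref{sharp} is not of convolution type and its coefficient depends on time, so the example does not decide that question. It does show that a positive answer must use more than (K1), (K2) and the modulus of $a$. We also make no claim about pathwise uniqueness, or about coefficients that vanish. For these, the Lipschitz theorem of \cite{A} is not superseded.

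\end{document}
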